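\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\Rees}{\operatorname{Rees}}
\newcommand{\trop}{\mathrm{trop}}

\newtheorem{thm}{Theorem}[section]
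\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{A mirror criterion for $K$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterise the Landau-Ginzburg models which are mirror to log $K$-stable K\"ahler classes with small cone angles, answering a question of Stoppa in this form. Semistability holds precisely when, in the large complex structure limit, $|W|^2$ is nonnegatively correlated with $\log|g|^2$ for every regular function $g$ on the mirror. This amounts to explicit inequalities between tropical theta functions. The result includes polystability and uniform stability. It applies to all K\"ahler classes on toric manifolds (where the angle is irrelevant), on del Pezzo surfaces with a singular nodal anticanonical curve, and on compactifications of a large class of cluster varieties of any dimension. The main step holds for every log Calabi-Yau pair and every polarisation: at small angles it is enough to test $K$-stability on degenerations whose components are log canonical places. As a consequence, $K$-semistability and uniform $K$-stability at small angles are deformation invariant.
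\end{abstract}

\section{Introduction}
Let $X$ be a complex projective manifold of dimension $n$, with an anticanonical divisor $D$ and a K\"ahler class $[\omega]$. Assume for the moment that $X$ is toric and $D$ is its toric boundary, or that $X$ is a del Pezzo surface and $D$ is a singular nodal curve. Mirror symmetry attaches to these data a Landau-Ginzburg model: an affine variety $Y$ with a volume form $\Omega$ and a regular function $W$ \cite{Givental, GHK}. The functions on $Y$ have a canonical basis of theta functions, and $W$ is the sum of those labelled by the components of $D$. We write $(Y_k, W_k, \Omega)$ for the mirror of $k[\omega]$, so that $k \to \infty$ is a large complex structure limit.

\begin{exm}\label{ToricExm} If $X$ is toric, with rays generated by $p_i$, and $[\omega] = \sum_i d_i [D_i]$, then
\begin{equation*}
Y_k = (\C^*)^n,\quad W_k = \sum_i t^{d_i} x^{p_i},\quad t = e^{-2\pi k}.
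\end{equation*}
The potential stays bounded on the compact torus $|x| = t^u$, as $k \to \infty$, precisely when $u$ lies in the moment polytope.
\end{exm}

Stoppa \cite{Stoppa} posed the following problem.
\medskip

\emph{For a fixed pair $(X, D)$, which Landau-Ginzburg models are mirror to $K$-semistable, or $K$-polystable, K\"ahler classes? Can they be singled out by algebro-geometric conditions on their theta functions?}
\medskip

His formulation explicitly allows the uniform and logarithmic variants of $K$-stability. He expressed the Donaldson-Futaki invariants of certain test configurations as residues on the mirror, and obtained constraints on theta functions when these residues concentrate at one critical point. The toric case is developed further in \cite{StoppaToric}. These results start from a given test configuration for $X$, and give necessary conditions for stability.

In this paper we give a necessary and sufficient condition, stated in terms of $(Y_k, W_k, \Omega)$ alone. Endow $Y_k$ with the probability measure proportional to $e^{-|W_k|^2}|\Omega|^2$. We call the mirror semistable if \emph{the covariance of $|W_k|^2$ and $\log |g|^2$ has a nonnegative limit for every nonzero regular function $g$}.

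Our main result, Theorem \ref{MainThm}, shows that \emph{each such $g$ determines a test configuration for $X$, and the limiting covariance is its Donaldson-Futaki invariant}. Moreover \emph{the mirror is semistable if and only if $(X, (1-\beta)D, [\omega])$ is $K$-semistable for all small $\beta > 0$}, and likewise for polystability and uniform stability. In the toric case this is ordinary torus-equivariant $K$-stability.

The main difficulty is that the mirror only sees those test configurations whose components are log canonical places of $(X, D)$. In the non-toric case there is no symmetry to single these out. Theorem \ref{SmallAngleThm} shows that \emph{at small cone angles they suffice, for any log Calabi-Yau pair and any polarisation}. Since the mirror does not depend on the complex structure of $(X, D)$, one then expects \emph{stability at small angles to be both open and closed in families}. We prove this in all dimensions, without using a mirror, in Theorem \ref{DeformationThm}.

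For non-toric $X$ and angle $2\pi$ we only obtain a necessary condition. Example \ref{F2Exm} shows that no mirror criterion for this angle can hold throughout the class of pairs we consider. We do not discuss the existence of conical metrics.

Let us indicate the closest earlier work. The toric case of our formula \eqref{MainFormula} is Donaldson's functional \cite{Donaldson}, and semistability at angle zero is due to Odaka and Sun \cite{OdakaSun}. For anticanonically polarised Fano varieties, the link between $K$-stability and log canonical places of complements is well established \cite{BLX, ABB}. It rests on the valuative criterion, which is not available for general polarisations. Log canonical places of general Calabi-Yau pairs are studied by Blum and Liu \cite{BlumLiu}. On the mirror side we rely on the work of Gross, Hacking, Keel and Kontsevich \cite{GHKK} and of Cheung, Magee, Mandel and Muller \cite{CMMM}. The description of sections by the polytope of a potential comes from these papers; see also \cite{RietschWilliams}.

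\section{General argument}\label{GeneralSec}

A \emph{log Calabi-Yau pair} will mean a projective manifold $X$ with a nonzero divisor $D \in |-K_X|$ such that $(X, D)$ is log canonical. We assume that $[\omega]$ is the class of an ample $\R$-divisor $L$, which is no restriction when $X$ is rational, and set
\begin{equation*}
V = L^n,\quad \mu = V^{-1} D . L^{n-1} > 0.
\end{equation*}
Let $X^{\mathrm{div}}$ be the set of nonnegative rational multiples of divisorial valuations, including the trivial valuation $0$. We write $A \geq 0$ for the log discrepancy of $(X, D)$, and $\Sk = \{A = 0\} \subset X^{\mathrm{div}}$ for the skeleton.

A \emph{test configuration} is a normal projective variety $\cX \to \PP^1$ with a $\C^*$-action, equivariantly identified with $X \times (\PP^1 \setminus \{0\})$ away from $\cX_0$, together with a relatively ample $\R$-divisor $\cL$ extending the pullback of $L$. We write $\cD$ for the closure of $D \times (\PP^1\setminus\{0\})$, and omit pullbacks from the notation.

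We recall the valuative description from \cite{BHJ}, Sections 4--7. Each $v \in X^{\mathrm{div}}$ corresponds to an invariant prime divisor $E_v$ over $X \times \{0\}$, with
\begin{equation*}
\ord_{E_v}\Big(\sum_i f_i \zeta^i\Big) = b_v \min_i (v(f_i) + i),\quad f_i \in \C(X),
\end{equation*}
where $\zeta$ is the coordinate on $\PP^1$ and $b_v$ is a positive integer. We identify a test configuration with the function $\phi\!: X^{\mathrm{div}} \to \R$ such that $\cL - L = \sum_v b_v \phi(v) E_v$ on all sufficiently high models. If $\cL$ is rational, then
\begin{equation}\label{FS}
\phi(v) = \frac{1}{\ell} \max_i\, (a_i - v(s_i))
\end{equation}
for finitely many $s_i \in H^0(X, \ell L)$ and $a_i \in \Z$. In general $\cL$ is a convex combination of relatively ample $\Q$-divisors with the same support, so $(L, \phi)$ is a convex combination of pairs of this form.

Let $\Rees(\phi)$ be the set of $v$ such that $E_v$ is a component of $\cX_0$. It is the support of the probability measure $\MA(\phi) = V^{-1}\sum_v b_v (\cL^n . E_v)\, \delta_v$. We set
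\begin{align*}
&\cE(\phi) = \frac{\cL^{n+1}}{(n+1)V},\qquad \cJ(\phi) = \phi(0) - \cE(\phi),\\
&\cM_{\beta}(\phi) = V^{-1}\big(K_{\cX/\PP^1} + \cX_{0, \mathrm{red}} - \cX_0 + (1-\beta)\cD\big) . \cL^n + \beta n \mu\, \cE(\phi).
\end{align*}
A normalised base change of degree $d$ multiplies these quantities, and the valuations in $\Rees(\phi)$, by $d$. When $\cX_0$ is reduced, $V\cM_{\beta}$ is the Donaldson-Futaki invariant for $(X, (1-\beta)D)$.

We say that $(X, D, [\omega])$ is \emph{$K$-semistable at angle $2\pi\beta$} if $\cM_{\beta} \geq 0$, and \emph{uniformly $K$-stable} if $\cM_{\beta} \geq \delta \cJ$ for some $\delta > 0$. For $\beta < 1$ it is \emph{$K$-polystable} if $\cM_{\beta} \geq 0$, with equality only for configurations which, after base change, are products induced by a one-parameter subgroup of $\operatorname{Aut}(X, D)$.

\begin{rmk} We allow real coefficients in $\cL$, as for K\"ahler test configurations \cite{DervanRoss}. If $L$ is rational and one prefers rational $\cL$, everything below holds with rational weights and exponents. This can only affect the meaning of polystability.
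\end{rmk}

\subsection{Small cone angles}
Let $\Omega_X$ be a volume form with divisor $-D$. Computing the divisor of $\Omega_X \wedge d\zeta/\zeta$ gives $K_{\cX/\PP^1} + \cX_{0, \mathrm{red}} - \cX_0 + \cD \sim \sum_v b_v A(v) E_v$. Therefore
\begin{equation}\label{Splitting}
\cM_{\beta} = \cH + \beta \cF,\qquad \cH(\phi) = \int A\, \MA(\phi),\qquad \cF(\phi) = n\mu\,\cE(\phi) - V^{-1} \cL^n . \cD.
\end{equation}

\begin{definition} A test configuration $\phi$ is \emph{Calabi-Yau} if $\Rees(\phi) \subset \Sk$, that is, if $\cH(\phi) = 0$.
\end{definition}

On such configurations the sign of $\cM_{\beta}$ is independent of $\beta > 0$. On the others $\cH$ is positive, but there is no obvious bound for $\cF$ in terms of it. The next result provides one.

\begin{thm}\label{SmallAngleThm} Let $(X, D)$ be a log Calabi-Yau pair and $L$ an ample $\R$-divisor. There is $C > 0$ such that for every test configuration $\phi$ there is a Calabi-Yau test configuration $\hat\phi$ with
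\begin{equation}\label{MainEstimate}
\cF(\phi) \geq \cF(\hat\phi) - n\mu C\, \cH(\phi),\qquad \cJ(\phi) \leq \cJ(\hat\phi) + C\,\cH(\phi).
\end{equation}
Set $\beta_0 = \min\{1, (n\mu C)^{-1}\}$. For each of $K$-semistability, $K$-polystability and uniform $K$-stability, the following are equivalent:
\begin{enumerate}
\item[(i)] it holds for some $\beta \in (0,1)$;
\item[(ii)] its defining condition is satisfied by $\cF$ on Calabi-Yau test configurations;
\item[(iii)] it holds for all $\beta \in (0, \beta_0)$.
\end{enumerate}
\end{thm}

In this case we say that the property holds \emph{at small angles}.

\begin{thm}\label{DeformationThm} Let $(X_s, D_s, L_s)$ be a smooth projective family of polarised log Calabi-Yau pairs over a smooth connected base, whose boundary has relative simple normal crossings. If one fibre is $K$-semistable, or uniformly $K$-stable, at small angles, then so is every fibre.
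\end{thm}

The simplest application is to a smooth boundary. For $L = -K_X$ it is known by \cite{Berman, OdakaSun}.

\begin{cor}\label{SmoothCor} If $D$ is smooth and connected, then every ample class is uniformly $K$-stable at small angles.
\end{cor}

These results are proved in Sections \ref{CYSec} and \ref{SkeletonSec}.

\subsection{Stability of Landau-Ginzburg models}
Let $M$, $N$ be dual lattices of rank $n$. Let $\Lambda = \C[t^{\R}]$ be the ring of finite sums of real powers of $t$, and write $\ord \gamma$ for the lowest exponent in $\gamma \in \Lambda$. The mirror families we consider are recalled in Section \ref{ThetaSec}. They are given by algebras with a theta basis,
\begin{equation*}
R = \bigoplus_{p \in N} \Lambda\, \vartheta_{p, \omega} \subset \Lambda[N],\qquad W = \sum_i \vartheta_{p_i, \omega},
\end{equation*}
where the $p_i$ correspond to the components of $D$. Setting $t = e^{-2\pi k}$ in $R$ gives the coordinate ring of $Y_k$, and we write $g_k$ for the image of $g \in R$. The inclusion in $\Lambda[N]$ is a birational torus chart, in which $\Omega$ is the standard logarithmic volume form.

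\begin{definition} Let $\langle\,\cdot\,\rangle_k$ denote the mean over $Y_k$ with respect to $e^{-|W_k|^2}|\Omega|^2$. For $0 \neq g \in R$ set
\begin{align*}
\Fut(g) &= \lim_{k \to \infty} \Big( \big\langle |W_k|^2 \log|g_k|^2 \big\rangle_k - \big\langle |W_k|^2 \big\rangle_k \big\langle \log|g_k|^2 \big\rangle_k \Big),\\
\|g\| &= \lim_{k \to \infty} \frac{1}{2\pi k} \Big\langle \big| \log|g_k| - \langle \log|g_k| \rangle_k \big| \Big\rangle_k.
\end{align*}
The mirror is \emph{semistable} if $\Fut(g) \geq 0$ for all $g$. It is \emph{polystable} if moreover $\Fut(g) = 0$ only when $\|g/g_0\| = 0$ for some unit $g_0 \in R$. It is \emph{uniformly stable} if $\Fut(g) \geq \delta \|g\|$ for some $\delta > 0$ and all $g$.
\end{definition}

These limits turn out to be algebro-geometric. For $g = \sum_q \gamma_q x^q \in \Lambda[N]$ and $u \in M_{\R}$ set
\begin{equation*}
g^{\trop}(u) = \min_q\, (\ord \gamma_q + \langle u, q\rangle),\qquad B_s = \{W^{\trop} \geq s\},\qquad B = B_0.
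\end{equation*}
Intrinsically, $g \mapsto g^{\trop}(u)$ is a valuation on the mirror family which is a log canonical place of $\Omega \wedge dt/t$, and $B$ consists of the places along which $W$ has no pole. We write $|B|$ for the Lebesgue measure of $B$, normalised by $M$, and $\sigma$ for the measure on $\partial B$ such that $du = |d\sigma \wedge dW^{\trop}|$.

\subsection{The mirror criterion}
Positive Looijenga pairs and cluster pairs are defined in Section \ref{ThetaSec}. The former include all del Pezzo surfaces with a singular nodal anticanonical curve.

\begin{thm}\label{MainThm} Let $(X, D)$ be a projective toric manifold with its toric boundary, a positive Looijenga pair, or a cluster pair, and let $[\omega]$ be any K\"ahler class.
\begin{enumerate}
\item[(1)] Each nonzero $g \in R$ determines a Calabi-Yau test configuration $\phi_g$, and all Calabi-Yau test configurations arise in this way after base change. The limits above exist, and
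\begin{equation}\label{MainFormula}
\Fut(g) = \cF(\phi_g) = n\mu\left( \frac{1}{|B|}\int_B g^{\trop}\, du - \frac{1}{\sigma(\partial B)}\int_{\partial B} g^{\trop}\, d\sigma \right).
\end{equation}
Moreover $c_n \cJ(\phi_g) \leq \|g\| \leq 2 \cJ(\phi_g)$, where $c_n > 0$ depends only on $n$.
\item[(2)] The mirror is semistable, polystable or uniformly stable if and only if $(X, D, [\omega])$ is respectively $K$-semistable, $K$-polystable or uniformly $K$-stable at small angles.
\item[(3)] The semistable locus is cut out by the inequalities
\begin{equation}\label{ThetaIneq}
\frac{1}{\sigma(\partial B)}\int_{\partial B} \min_{p \in \Sigma}\big(\vartheta^{\trop}_{p,\omega} + c_p\big)\, d\sigma \leq \frac{1}{|B|}\int_B \min_{p \in \Sigma}\big(\vartheta^{\trop}_{p,\omega} + c_p\big)\, du,
\end{equation}
for all finite nonempty $\Sigma \subset N$ and $c \in \R^{\Sigma}$.
\end{enumerate}
\end{thm}

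The proof is completed in Section \ref{LimitSec}.

\begin{rmk} Since $\cM_1(\phi_g) = \Fut(g)$, ordinary $K$-semistability of $(X, [\omega])$ implies \eqref{ThetaIneq}. In the toric case the Calabi-Yau test configurations are exactly the toric ones, so \eqref{ThetaIneq} is equivalent to $K$-semistability as defined in \cite{Stoppa}, Section 2.
\end{rmk}

\begin{exm} For $\PP^1$ with area $1$ we have $W = x + t/x$ and $B = [0,1]$. The function $g = x + t^r$, with $0 < r < 1$, gives degeneration to the normal cone of a point. Here $g^{\trop} = \min\{u, r\}$, so $\Fut(g) = r - r^2$. For $r = \frac13$ this is the value $\frac29$ obtained from residues in \cite{Stoppa}.
\end{exm}

\begin{exm}\label{F2Exm} Let $X$ be the Hirzebruch surface $\mathbb{F}_2$, and $D$ the union of two transverse sections of square $2$. This is a positive Looijenga pair. It deforms to $\PP^1 \times \PP^1$ with two curves of bidegree $(1,1)$, and for corresponding K\"ahler classes the two pairs have the same mirror. Every K\"ahler class on $\PP^1\times\PP^1$ is $K$-semistable. No class on $\mathbb{F}_2$ is, because the Futaki character never vanishes. So the mirror does not determine $K$-semistability at angle $2\pi$. By Theorem \ref{DeformationThm}, both pairs are $K$-semistable at small angles.
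\end{exm}

\section{Calabi-Yau test configurations}\label{CYSec}
In this section and the next, $(X, D)$ is any log Calabi-Yau pair. We begin with two standard comparison results.

\begin{lem}\label{ComparisonLem} Let $\phi$, $\psi$ be test configurations for $L$.
\begin{enumerate}
\item[(i)] If $\psi \leq \phi$ on $\Rees(\phi)$, then $\psi \leq \phi$ everywhere.
\item[(ii)] If $\phi \leq \psi$, then $\cL^n_{\phi} . \cD \leq \cL^n_{\psi} . \cD$ and
\begin{equation*}
\frac{1}{n+1}\int (\psi - \phi) \MA(\phi) \leq \cE(\psi) - \cE(\phi) \leq \int (\psi - \phi) \MA(\phi).
\end{equation*}
If moreover $\cE(\phi) = \cE(\psi)$, then $\phi = \psi$.
\end{enumerate}
\end{lem}
\begin{proof} Work on a common smooth model, and let $G = \cL_{\psi} - \cL_{\phi}$, a divisor supported on the central fibre. In case (i), $G$ is nef over $\cX_{\phi}$ and its pushforward is nonpositive. So $G \leq 0$ by the negativity lemma.

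In case (ii), $G$ is effective and $G . \cD$ is an effective cycle on the central fibre. As $\cL_{\phi}$, $\cL_{\psi}$ are relatively nef, the first inequality follows. The numbers $a_i = G . \cL^i_{\psi} . \cL^{n-i}_{\phi}$ are nonnegative. They are nonincreasing in $i$, since $G^2 . \cL^i_{\psi} . \cL^{n-1-i}_{\phi} \leq 0$ (\cite{BHJ}, Lemma 6.14). Their sum is $(n+1)V(\cE(\psi) - \cE(\phi))$, and $a_0 = V\int(\psi - \phi)\MA(\phi)$. This gives the two bounds. If the energies agree, then $\psi = \phi$ on $\Rees(\phi)$, and (i) applies.
\end{proof}

\subsection{Envelopes}
\begin{prop}\label{EnvelopeProp} Let $\Sigma \subset \Sk$ be finite and nonempty, and let $c \in \R^{\Sigma}$. Among the test configurations with $\psi(v) \leq c_v$ for all $v \in \Sigma$ there is a largest one, $\phi_c$. It satisfies $\Rees(\phi_c) \subset \Sigma$. Every Calabi-Yau test configuration is of this form.
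\end{prop}
\begin{proof} By \eqref{FS}, for fixed $v$ the difference $\psi(0) - \psi(v)$ is bounded independently of $\psi$. So if $0 \notin \Sigma$ we may add it, with a weight so large that the new constraint is never attained. Translating, we may also assume $c \leq 0$.

Choose $0 < \eta \ll \varepsilon \ll \delta \ll 1$ and a general effective $\R$-divisor $\Gamma \sim_{\R} \varepsilon L + \eta D$ with small coefficients. This class is ample. Setting $\Delta = (1-\eta)D + \Gamma$, the pair $(X, \Delta)$ is klt and $K_X + \Delta \sim_{\R} \varepsilon L$. The pair
\begin{equation*}
\big(X \times \PP^1,\ \Delta \times \PP^1 + (1-\delta) X \times \{0\}\big)
\end{equation*}
is also klt. For $v \in \Sigma$ its log discrepancy along $E_v$ is $b_v(\eta\, v(D) + \delta)$, which is small. By \cite{BCHM}, Corollary 1.4.3, there is a $\Q$-factorial projective model $\cX' \to X \times \PP^1$ extracting exactly the divisors $E_v$, $v \in \Sigma\setminus\{0\}$. It is an isomorphism away from the central fibre, as $X \times \PP^1$ is smooth. Let $\Delta'$ be the crepant boundary on $\cX'$, and set
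\begin{equation}\label{Lprime}
\cL' = L + \sum_{v \in \Sigma} b_v c_v E_v,\qquad \Delta'' = \Delta' + \varepsilon \sum_{v \in \Sigma} b_v c_v E_v.
\end{equation}
Then $0 \leq \Delta'' \leq \Delta'$, so $(\cX', \Delta'')$ is klt. Over $\PP^1$ we have $K_{\cX'} + \Delta'' \sim_{\R} \varepsilon \cL'$, which is relatively big.

By \cite{BCHM}, Theorem 1.2, this pair has a log canonical model over $\PP^1$. It is a birational contraction $\cX' \dashrightarrow \cX$ such that the pushforward $\cL$ of $\cL'$ is relatively ample, and $\cL' - \cL$ is effective and exceptional over $\cX$ on a common resolution. It is an isomorphism away from the central fibre, since $L$ is ample. The $\C^*$-action preserves each $E_v$. So it acts on $\cX$ by isomorphisms in codimension one preserving $\cL$, hence by automorphisms.

Thus $(\cX, \cL)$ is a test configuration $\phi_c$, with $\Rees(\phi_c) \subset \Sigma$. We have $\phi_c \leq c$ on $\Sigma$, with equality on $\Rees(\phi_c)$. In particular an added trivial valuation does not lie in $\Rees(\phi_c)$. Maximality follows from Lemma \ref{ComparisonLem} (i). The same lemma shows that a Calabi-Yau configuration $\phi$ equals $\phi_c$ for $\Sigma = \Rees(\phi)$ and $c = \phi|_{\Sigma}$.
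\end{proof}

\subsection{Volumes}
For $\alpha \in \R^{\Sigma}$ and rational $L$, let $\vol(L, \alpha)$ be the volume of the graded linear series
\begin{equation*}
\{s \in H^0(X, \ell L) : v(s) \geq \ell \alpha_v \text{ for all } v \in \Sigma\}.
\end{equation*}
It vanishes if $0 \in \Sigma$ and $\alpha_0 > 0$. Otherwise it is the volume of a divisor $L - \sum_F x_F F$ on a fixed model over $X$, where the $F$ are the prime divisors underlying $\Sigma$ and the $x_F \geq 0$ are determined by $\alpha$. This description extends the definition continuously to real $L$.

\begin{prop}\label{VolumeFormulaProp} Let $\nu$ be the probability measure on $\R$ which gives mass $V^{-1}\vol(L, y - c)$ to $[y, \infty)$. Then $\cE(\phi_c)$ is the barycentre $e(L, c)$ of $\nu$, and $\phi_c(0)$ is the maximum of the support of $\nu$. Moreover
\begin{equation}\label{DerivativeFormula}
\cF(\phi_c) = \frac{d}{ds}\Big|_{s = 0} e\big(L - sD,\ (c_v + s\, v(D))_{v \in \Sigma}\big).
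\end{equation}
\end{prop}
Formulae of the type \eqref{DerivativeFormula} go back to \cite{DervanLegendre, BJ}.
\begin{proof} We may assume $0 \in \Sigma$ and, translating, $c > 0$. Then $\phi_c \geq \min c > 0$ by maximality, so $\cL$ is nef and big. It is the positive part of the divisor $\cL'$ in \eqref{Lprime}, and $\cL^{n+1} = \vol(\cL')$. For rational data,
\begin{equation*}
H^0(\cX', \ell\cL') = \bigoplus_{j \geq 0} \zeta^{-j}\{s \in H^0(X, \ell L) : v(s) \geq j - \ell c_v \text{ for all } v \in \Sigma\}.
\end{equation*}
Hence $\vol(\cL') = (n+1)\int_0^{\infty}\vol(L, y - c)\,dy$, and this extends to real data by continuity. So $\cE(\phi_c) = e(L, c)$.

Imposing the further constraint $\psi(0) \leq a$ changes the energy to $\int \min\{y, a\}\, d\nu(y)$. By Lemma \ref{ComparisonLem} (ii), the energy is unchanged precisely when $a \geq \phi_c(0)$. This identifies $\phi_c(0)$.

Finally, if $\cD' \subset \cX'$ is the strict transform of $D \times \PP^1$, then
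\begin{equation*}
\cL' - s\cD' = (L - sD) + \sum_v b_v (c_v + s\, v(D)) E_v.
\end{equation*}
So the function in \eqref{DerivativeFormula} is $\vol(\cL' - s\cD')/((n+1)(L - sD)^n)$. By differentiability of the volume (\cite{BFJ}, Theorem A), the numerator has derivative $-(n+1)\cL^n . \cD'$ at $s = 0$. This equals $-(n+1)\cL^n . \cD$, since $\cX' \dashrightarrow \cX$ is a contraction. The derivative of $(L - sD)^n$ is $-n\mu V$, and the claim follows from \eqref{Splitting}.
\end{proof}

\section{Reduction to the skeleton}\label{SkeletonSec}
Fix a log resolution $Z \to X$ of $(X, D)$. Write the pullback of $K_X + D$ as $K_Z + D_Z - G_Z$, where $D_Z$ is reduced, $G_Z \geq 0$, and the two have no common component. Then $A \geq A_Z$, the log discrepancy of $(Z, D_Z)$.

Given $v \in X^{\mathrm{div}}$, let $x_1, \ldots, x_r$ be local equations for the components of $D_Z$ containing its centre. Let $\rho(v)$ be the monomial valuation with weights $v(x_i)$, taken along the stratum of $D_Z$ which they cut out. If $r = 0$ this is the trivial valuation. No such stratum lies in the support of $G_Z$, so $\rho(v) \in \Sk$. We have $v(G) \geq \rho(v)(G)$ for every effective divisor $G$ (\cite{JonssonMustata}, Section 4).

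\subsection{An estimate of Izumi type}
We need a reverse inequality, with a constant that does not depend on $\rho(v)$. For related estimates see \cite{BFJIzumi}.

\begin{lem}\label{IzumiLem} There is an ample divisor $H$ on $Z$ such that, for all effective divisors $G$ on $Z$ and all $v \in X^{\mathrm{div}}$,
\begin{equation*}
0 \leq v(G) - \rho(v)(G) \leq (G . H^{n-1})\, A_Z(v).
\end{equation*}
\end{lem}
\begin{proof} We first claim that if $\xi$ is a vector field near the centre of $v$, logarithmic along $D_Z$, then
\begin{equation}\label{Derivation}
v(\xi h) \geq v(h) - A_Z(v)\quad\text{for all } h \in \C(Z)^*.
\end{equation}
By homogeneity assume $v = \ord_F$, for a prime divisor $F$ on a smooth model $Z'$, with local equation $f$. At the generic point of $F$ the pullback $\Omega^1_Z(\log D_Z) \to \Omega^1_{Z'}(\log F)$ is injective, and its determinant vanishes to order $a = A_Z(v)$. So $f^a$ annihilates its cokernel. Since $dh/h \in \Omega^1_{Z'}(\log F)$, the form $f^a\, dh/h$ lies in the image. Contracting with $\xi$ shows that $f^a\, \xi h/h$ is regular along $F$, which is \eqref{Derivation}.

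Cover $Z$ by finitely many open sets $U$ with \'etale coordinates $x\!: U \to \mathbb{A}^n$, such that $D_Z \cap U$ is defined by a product of some of the coordinates. Choose $H$ very ample, and so large that each map $x$ is given by sections of $H$.

Both sides of the required inequality are additive in $G$. So we may assume that $G$ is prime and meets a chart $U$ which contains the generic point of the centre of $v$. The closure of $x(G \cap U)$ is a hypersurface $\{P = 0\}$, of degree $d \leq G . H^{n-1}$ by B\'ezout's theorem. On $U$ we have $\operatorname{div} P(x) \geq G$, and $v - \rho(v)$ is nonnegative on effective divisors. So it is enough to show
\begin{equation*}
v(P) - \rho(v)(P) \leq d\, A_Z(v).
\end{equation*}
Order the coordinates so that $x_1, \ldots, x_r$ are as above. Set $w_i = v(x_i) > 0$ for $i \leq r$, and $w_i = 0$ for $i > r$. Among the exponents $\alpha$ appearing in $P$ with $w \cdot \alpha$ minimal, choose one with $|\alpha|$ maximal. Clearly $\rho(v)(P) \geq w\cdot\alpha$.

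By this choice $\partial^{\alpha} P$ is a nonzero constant plus monomials of positive weight, so $v(\partial^{\alpha}P) = 0$. The operator $x_1^{\alpha_1}\cdots x_r^{\alpha_r}\partial^{\alpha}$ is a composition of $|\alpha| \leq d$ operators of the form $x_i\partial_i - j$, with $i \leq r$ and $j \in \Z$, or $\partial_i$, with $i > r$. By \eqref{Derivation}, each of them lowers $v$ by at most $A_Z(v)$. Therefore
\begin{equation*}
\rho(v)(P) \geq w \cdot \alpha = v\big(x_1^{\alpha_1}\cdots x_r^{\alpha_r}\partial^{\alpha}P\big) \geq v(P) - d\, A_Z(v). \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{SmallAngleThm}}
Set $C = L . H^{n-1}$, computed on $Z$. Apply Lemma \ref{IzumiLem} to the sections in \eqref{FS}. Since $C$ is linear in $L$ we can take convex combinations, and find
\begin{equation}\label{PotentialEstimate}
\psi(v) \leq \psi(\rho(v)) \leq \psi(v) + C A(v)
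\end{equation}
for every test configuration $\psi$ for $L$ and every $v$.

Given $\phi$, let $\Sigma = \rho(\Rees(\phi))$, and let $\hat\phi$ be the envelope of Proposition \ref{EnvelopeProp} for $c = \phi|_{\Sigma \cup \{0\}}$. Then $\hat\phi \geq \phi$, with equality on $\Sigma \cup \{0\}$. For $v \in \Rees(\phi)$, applying \eqref{PotentialEstimate} to $\hat\phi$ and to $\phi$ gives
\begin{equation*}
\hat\phi(v) \leq \hat\phi(\rho(v)) = \phi(\rho(v)) \leq \phi(v) + C A(v).
\end{equation*}
By Lemma \ref{ComparisonLem} (ii) we obtain
\begin{equation*}
\cE(\hat\phi) - \cE(\phi) \leq \int (\hat\phi - \phi)\MA(\phi) \leq C\,\cH(\phi),\qquad \cL^n_{\phi} . \cD \leq \cL^n_{\hat\phi} . \cD.
\end{equation*}
Together with $\hat\phi(0) = \phi(0)$, these inequalities prove \eqref{MainEstimate}.

The implication (iii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (ii) follows from \eqref{Splitting}. Assume (ii), and let $0 < \beta < \beta_0$. By \eqref{Splitting} and \eqref{MainEstimate},
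\begin{equation*}
\cM_{\beta}(\phi) \geq (1 - \beta/\beta_0)\,\cH(\phi) + \beta \cF(\hat\phi) \geq 0.
\end{equation*}
This proves semistability. If $\cM_{\beta}(\phi) = 0$ then $\cH(\phi) = 0$, so $\phi$ is Calabi-Yau and $\cF(\phi) = 0$. This settles the polystable case. Finally, if $\cF(\hat\phi) \geq \delta\cJ(\hat\phi)$, then $\cM_{\beta}(\phi)$ is at least a fixed positive multiple of $\cJ(\hat\phi) + C\,\cH(\phi) \geq \cJ(\phi)$. \qed

\subsection{Deformations}
After an \'etale base change, the boundary strata in a family as in Theorem \ref{DeformationThm} have connected fibres. The skeleta of the fibres consist of monomial valuations along these strata, and so are identified with each other.

\begin{prop}\label{VolumeInvarianceProp} For finite $\Sigma \subset \Sk$ and $\alpha \in \R^{\Sigma}$, the number $\vol(L_s, \alpha)$ is independent of $s$. This also holds if $L$ is only relatively semiample.
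\end{prop}
\begin{proof} Blowing up strata in the family gives a log smooth family $(X'_s, D'_s)$ with $K_{X'_s} + D'_s \sim 0$, on which the divisors $F$ underlying $\Sigma$ are components of $D'$. We must show that $\vol(L_s - \sum_F x_F F_s)$ is constant, for $x_F \geq 0$. By continuity we may assume that the data are rational.

Let $\ell\Gamma$ be a general member of a relatively free multiple $\ell L$, over a neighbourhood of a given point of the base. Shrinking this neighbourhood, for small $\varepsilon > 0$ the boundary $\Delta = D' - \varepsilon\sum_F x_F F + \varepsilon\Gamma$ has relative simple normal crossings and coefficients in $[0,1]$. For such families $\vol(K_{X'_s} + \Delta_s)$ is constant, by \cite{HMX}, Theorem 1.8. Since $K_{X'_s} + \Delta_s \sim_{\Q} \varepsilon(L_s - \sum_F x_F F_s)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DeformationThm}] By Propositions \ref{VolumeFormulaProp} and \ref{VolumeInvarianceProp}, the numbers $\cF(\phi_c)$ and $\cJ(\phi_c)$ are the same on all fibres. The result follows from Proposition \ref{EnvelopeProp} and Theorem \ref{SmallAngleThm}.
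\end{proof}

\begin{proof}[Proof of Corollary \ref{SmoothCor}] Here $\Sk = \Q_{\geq 0}\ord_D$. Consider $\phi = \phi_c$, normalised by $\min c = 0$, and suppose the minimum is attained at $r \ord_D$. If $r = 0$ then $\phi = 0$, so assume $r > 0$. For small $s \geq 0$ consider the integrand in
\begin{equation*}
\int_0^{\infty} \vol\big(L - sD,\ (y - c_v - s\,v(D))_v\big)\, dy.
\end{equation*}
For $y \geq rs$ it equals its value at $s = 0$, and for $y < rs$ it differs from that value by $O(s)$. So the integral changes by $O(s^2)$, and \eqref{DerivativeFormula} gives $\cF(\phi) = n\mu\,\cE(\phi)$. Since $\phi \geq 0$, Lemma \ref{ComparisonLem} (ii) gives $\phi(0) \leq (n+1)\cE(\phi)$. Hence $\cF(\phi) \geq \mu\,\cJ(\phi)$, and Theorem \ref{SmallAngleThm} applies.
\end{proof}

\section{Theta functions}\label{ThetaSec}
\subsection{Cluster pairs and their mirrors}
Fix primitive vectors $m_1, \ldots, m_r \in M$ and $n_1, \ldots, n_r \in N$, with $r \geq 0$, such that the matrix $\langle m_i, n_j\rangle$ is skew-symmetric. We assume that the associated quiver has a reddening sequence; equivalently, its Donaldson-Thomas transformation is a cluster transformation. This property holds for acyclic quivers. It is preserved by reversing all arrows, and by mutation \cite{Muller}.

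Let $T = \operatorname{Spec}\C[M]$, and write $v_p$ for the toric valuation given by $p \in N_{\Q}$. For $\lambda \in (\C^*)^r$, let $E_j$ be the divisor obtained by blowing up the locus $\{1 + \lambda_j z^{m_j} = 0\}$ of the toric divisor of $n_j$. If $f = \sum_a f_a$ is the decomposition of $f \in \C[M]$ by $n_j$-degree, then
\begin{equation}\label{ExceptionalValuation}
\ord_{E_j} f = \min_a\, \big(a + \ord_{1 + \lambda_j z^{m_j}} f_a\big).
\end{equation}

\begin{definition} A \emph{cluster pair} is a projective manifold $X$ birational to $T$, with a reduced divisor $D = \sum_i D_i$, such that $\ord_{D_i} = v_{p_i}$ for some $p_i \in N$, and the prime divisors of $X \setminus D$ are exactly those of $T$ together with $E_1, \ldots, E_r$. We require the $\lambda_j$ to be algebraically independent over $\Q$.
\end{definition}

The standard volume form of $T$ has divisor $-D$. So $(X, D)$ is log Calabi-Yau, and $\Sk = N_{\Q}$. Toric manifolds are the case $r = 0$. Every K\"ahler class has a representative
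\begin{equation*}
L = \sum_i d_i D_i + \sum_j b_j E_j.
\end{equation*}

Consider the dual lattices $\tilde M = M \oplus \Z^r \oplus \Z^r$ and $\tilde N = N \oplus \Z^r \oplus \Z^r$, with the vectors $\tilde m_j = (m_j, 0, e_j)$ and $\tilde n_j = (n_j, e_j, 0)$. Let $\theta_{\tilde m}$, for $\tilde m \in \tilde M$, be the theta functions of the scattering diagram with incoming walls $(\tilde n_j^{\perp}, 1 + z^{\tilde m_j})$. Let $\vartheta_{\tilde p}$, for $\tilde p \in \tilde N$, be those of the chiral dual diagram, with incoming walls $(\tilde m_j^{\perp}, 1 + x^{\tilde n_j})$. Both are expanded in the positive chamber.

Up to a torus factor these are the theta functions with principal coefficients for our quiver and its opposite. Write $\val_{\tilde p} f$ for the least value of $\tilde p$ on the exponents of $f$. We use the following results, the first two of which hold equally for the $\vartheta_{\tilde p}$.
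\begin{enumerate}
\item[(T1)] Each $\theta_{\tilde m}$ is $z^{\tilde m}$ times a polynomial in the $z^{\tilde m_j}$, with nonnegative integer coefficients and constant term $1$. This polynomial depends only on the numbers $\langle \tilde m, \tilde n_j\rangle$, and it is $1$ if they are all nonnegative. The $\theta_{\tilde m}$ form a basis of the upper cluster algebra. This is the ring of $f \in \Q[\tilde M]$ whose part of $\tilde n_j$-degree $-a$ is divisible by $(1 + z^{\tilde m_j})^a$, for all $j$ and $a > 0$. (See \cite{GHKK}, Theorem 0.3, Proposition 0.14 and Section 8, and \cite{BFZ}, Section 1. The reddening sequence is used here.)
\item[(T2)] For finite sums, $\val_{\tilde p}\big(\sum a_{\tilde m}\theta_{\tilde m}\big) = \min\{\val_{\tilde p}\theta_{\tilde m} : a_{\tilde m} \neq 0\}$ (\cite{CMMM}, Theorem 1.1 (1)).
\item[(T3)] $\val_{\tilde p}\theta_{\tilde m} = \val_{\tilde m}\vartheta_{\tilde p}$ (\cite{CMMM}, Theorem 1.1 (2)).
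\end{enumerate}

For $p \in N$, regard $\vartheta_{(p,0,0)}$ as a function $\vartheta_p(x, y)$ of the monomials $x^q$, $q \in N$, and of $y_j = x^{(0, e_j, 0)}$. The \emph{mirror} of $(X, D, [\omega])$ is given by
\begin{equation*}
\vartheta_{p, \omega} = t^{v_p(L)}\,\vartheta_p(x, t^{b_1}, \ldots, t^{b_r}),\qquad R = \sum_{p \in N}\Lambda\,\vartheta_{p, \omega},\qquad W = \sum_i \vartheta_{p_i, \omega}.
\end{equation*}
By (T1), $R$ is a subring of $\Lambda[N]$. Changing the representative $L$ only rescales the variables $x$, and for $r = 0$ we recover Example \ref{ToricExm}.

The torus chart is birational. Indeed, given $p \in N$, take $e \in \Z^r$ with large entries and let $h = x^{(0,0,e)}\vartheta_{(0,0,-e)}$. Then $h$ and $x^p h$ are products of theta functions and specialise to elements of $R$. They are nonzero for every $t > 0$, by positivity.

\subsection{Sections and volumes}
Write $z^{(0,0,e_j)} = \lambda_j$, and define $\theta_{m, b} \in \C[M]$ by $\theta_{(m, b, 0)} = z^{(0,b,0)}\theta_{m,b}$. The next lemma is a version of the specialisation theorem of \cite{CMMM} which allows real exponents.

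\begin{lem}\label{IndependenceLem} For finite sums with nonzero coefficients $\gamma_p \in \Lambda$, $a_m \in \C$, we have
\begin{equation*}
\Big(\sum_p \gamma_p\vartheta_{p,\omega}\Big)^{\trop} = \min_p\big(\vartheta^{\trop}_{p,\omega} + \ord\gamma_p\big),\qquad v_p\Big(\sum_m a_m\theta_{m,b}\Big) = \min_m v_p(\theta_{m,b}).
\end{equation*}
\end{lem}
\begin{proof} By continuity it is enough to prove the first identity at a generic $u \in M_{\R}$. Then the monomials of $\vartheta_p(x, y)$ of least $(u, b, 0)$-weight all have the same $x$-exponent $q(p)$. By positivity they do not cancel when we set $y = t^b$. So it suffices to show that the $q(p)$ are distinct.

Perturb $(u, b, 0)$ to a generic rational covector. Then each $\vartheta_p$ in the sum has a single monomial of least weight, $x^{q(p)}y^{l(p)}$. If $q(p) = q(p')$ with $p \neq p'$, the distinct theta functions $\vartheta_p$ and $y^{l(p) - l(p')}\vartheta_{p'}$ have proportional lowest terms. This contradicts (T2).

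The second identity is proved in the same way, with the covector $(p, 0, 0)$ for generic $p \in N_{\R}$, and with $\lambda$ in place of $y$. The lowest terms now survive specialisation because the $\lambda_j$ are algebraically independent.
\end{proof}

The following count follows the method of \cite{CMMM}, Section 1.2.

\begin{prop}\label{DualityProp} The set $B$ is a compact convex polytope. For finite $\Sigma \subset N$ and $\alpha \in \R^{\Sigma}$,
\begin{equation*}
\vol(L, \alpha) = n!\, \big|\{u \in B : \vartheta^{\trop}_{p, \omega}(u) \geq \alpha_p \text{ for all } p \in \Sigma\}\big|.
\end{equation*}
\end{prop}
\begin{proof} Suppose first that $\ell L$ is integral. A section of $\ell L$ is a Laurent polynomial $f \in \C[M]$ such that
\begin{equation*}
\ord_{E_j} f \geq -\ell b_j \text{ for all } j,\qquad v_{p_i}(f) \geq -\ell d_i \text{ for all } i.
\end{equation*}
By \eqref{ExceptionalValuation}, the first conditions are the divisibility conditions of (T1) for $z^{(0, \ell b, 0)}f$. They are linear over $\Q[\lambda^{\pm 1}]$, and $\Q[\lambda^{\pm 1}] \to \C$ is flat. So the $\theta_{m, \ell b}$, for $m \in M$, form a basis of their solutions. By (T3), the valuation $v_p$ of $\theta_{m, \ell b}$, as a rational section of $\ell L$, is
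\begin{equation*}
v_p(\theta_{m, \ell b}) + \ell\, v_p(L) = \ell\,\vartheta^{\trop}_{p,\omega}(m/\ell).
\end{equation*}
By Lemma \ref{IndependenceLem}, the regular sections with $v_p \geq \ell\alpha_p$ for $p \in \Sigma$ therefore have a basis indexed by the points of $\ell^{-1}M$ in the stated polyhedron.

In particular the rational polyhedron $B$ is nonempty and meets each $\ell^{-1}M$ in a finite set, so it is bounded. Letting $\ell \to \infty$ proves the formula for rational $L$.

The recession cone of $B$ depends only on the exponents of $W$, so $B$ is bounded for real $L$ too. To obtain the formula, approximate $(L, \alpha)$ by rational points of the smallest rational affine subspace containing it. This preserves those defining inequalities which do not involve $u$, and both sides converge.
\end{proof}

\begin{lem}\label{UnitsLem} Let $N_0 = N \cap \bigcap_j m_j^{\perp}$. The units of $R$ are the elements $a t^{c}\vartheta_{p,\omega}$ with $a \in \C^*$, $c \in \R$ and $p \in N_0$. The product test configurations of $(X, D)$ are those with $\Rees(\phi) = \{v_p\}$ for some $p \in N_0$.
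\end{lem}
\begin{proof} If $p \in N_0$ then $\vartheta_{\pm p} = x^{\pm p}$. Conversely, a unit of $R \subset \Lambda[N]$ is a monomial $a t^c x^p$. The divisibility conditions of (T1) persist in $R$, and applied to $x^{\pm p}$ they force $p \in N_0$.

For the second claim we show that $N_0$ is the set of one-parameter subgroups of $\operatorname{Aut}(X, D)$. Such a subgroup fixes every log canonical place. So it acts on a smooth model of $X$ which has a birational contraction to a toric compactification of $T$. Each $E_j$ is contracted, so it does not move in its linear system and is preserved. Hence the subgroup acts on $T$, necessarily by translations. Translation by $p \in N$ preserves $E_j$ if and only if $\langle m_j, p\rangle = 0$.

Conversely, $p \in N_0$ acts on $X$ by isomorphisms in codimension one which preserve the ample divisor $L$, hence by automorphisms.
\end{proof}

\subsection{Del Pezzo surfaces and Looijenga pairs}\label{LooijengaSec}
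A \emph{Looijenga pair} is a smooth projective rational surface with a singular nodal anticanonical curve. It is \emph{positive} if some divisor supported on $D$ has positive square, as is the case when $X$ is del Pezzo.

After blowing up nodes of $D$, such a pair is obtained from a toric surface by blowing up smooth boundary points, possibly infinitely near (\cite{GHK}, Proposition 1.3). These are the points $1 + \lambda_j z^{m_j} = 0$ on the divisors of certain $n_j \in N \cong \Z^2$, where $m_j = \det(n_j, \cdot\,)$.

In the positive case the quiver has a reddening sequence. This is clear if it is mutation equivalent to an acyclic quiver. The remaining positive pairs were classified by Mandel \cite{Mandel}, and for them the claim is a theorem of Zhou \cite{Zhou}.

Varying $\lambda$ gives a log smooth family. In this family the added boundary curves can be contracted again, and $[\omega]$ stays ample on nearby fibres. A nearby fibre with algebraically independent $\lambda_j$ is a cluster pair. Its mirror does not involve $\lambda$, and we take it as the mirror of $(X, D, [\omega])$. This is the deformation invariant mirror of \cite{GHK}, written in a torus chart; for the comparison see \cite{GHK}, Section 3, and \cite{ArguzBousseau}.

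Proposition \ref{DualityProp} then holds for $(X, D)$ itself, by Proposition \ref{VolumeInvarianceProp} applied to the blown up family. Lemma \ref{UnitsLem} holds with the same proof, using the irreducible exceptional curves. Indeed $p \in N_0$ fixes the divisor of each $n_j$ pointwise, so it also preserves the infinitely near points.

\section{Large complex structure limit}\label{LimitSec}
From now on $(X, D)$ is as in Theorem \ref{MainThm}. Replacing $L$ by $L - sD$ multiplies $\vartheta_{p,\omega}$ by $t^{-s v_p(D)}$, and so replaces $B$ by $B_s$. By Proposition \ref{DualityProp},
\begin{equation}\label{VolumeBs}
n!\,|B_s| = (L - sD)^n\quad\text{for small } |s|.
\end{equation}

We claim that \emph{for each facet $\Phi$ of $B$, exactly one monomial of $W$ has tropicalisation vanishing on $\Phi$}. Let $h_{\Phi}$ be the affine function which vanishes on $\Phi$ and has primitive inward slope. Any such tropicalisation is $j h_{\Phi}$ for an integer $j$. We have $j > 0$, because $B_s$ is nonempty for some $s > 0$.

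Let $j^-_{\Phi} \leq j^+_{\Phi}$ be the extreme values of $j$ which occur, and let $|\Phi|$ be the lattice volume of $\Phi$. The right and left derivatives of $|B_s|$ at $0$ are $-\sum_{\Phi}|\Phi|/j^-_{\Phi}$ and $-\sum_{\Phi}|\Phi|/j^+_{\Phi}$. They agree by \eqref{VolumeBs}, which proves the claim. In particular $\sigma$ is well defined, and
\begin{equation}\label{BoundaryMass}
\sigma(\partial B) = n\mu\,|B|.
\end{equation}

\subsection{Asymptotics of correlations}
\begin{prop}\label{AsymptoticsProp} Let $0 \neq g \in R$, let $f = -g^{\trop}$, and let $\bar f$ be the mean of $f$ over $B$. The integrals defining $\Fut(g)$ and $\|g\|$ converge for large $k$, and
\begin{equation*}
\Fut(g) = \frac{1}{|B|}\int_{\partial B}(f - \bar f)\,d\sigma,\qquad \|g\| = \frac{1}{|B|}\int_B |f - \bar f|\,du.
\end{equation*}
\end{prop}
\begin{proof} Set $\tau = 2\pi k$ and $w = W^{\trop}$, and write $x = e^{-\tau u + i\varphi}$. Then $|\Omega|^2$ is a constant multiple of $du\,d\varphi$, where $d\varphi$ is the Haar probability measure of the compact torus. Write
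\begin{equation*}
g_k = e^{\tau f(u)}\,\tilde g,\qquad W_k = e^{-\tau w(u)}\,\tilde W.
\end{equation*}
Here $\tilde g$, $\tilde W$ are trigonometric polynomials in $\varphi$ with a fixed finite set of exponents. Their largest coefficients are bounded above and away from zero, uniformly in $u$ and in large $\tau$.

For such polynomials $P$, the set $\{|P| \leq \epsilon\}$ has measure at most $K\epsilon^{\kappa}$, for uniform constants $K, \kappa > 0$. This standard fact follows by factorising in one variable and using induction on $n$. In particular $\log|\tilde g|$ is uniformly bounded in $L^2(d\varphi)$.

If $w(u) < 0$, the same fact gives $|W_k| \geq e^{\tau|w|/2}$ outside a set of measure $Ke^{-\kappa\tau|w|/2}$. If $w(u) \geq 0$, then $|W_k| \leq K e^{-\tau w}$. Changing the constants, we find
\begin{equation}\label{Domination}
\big\|e^{-|W_k|^2}\big\|_{L^2(d\varphi)} \leq K\min\{1, e^{\kappa\tau w}\},\qquad \big\||W_k|^2e^{-|W_k|^2}\big\|_{L^2(d\varphi)} \leq Ke^{-\kappa\tau|w|}.
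\end{equation}
Since $w$ is concave and $B$ is compact, $w$ decreases at least linearly at infinity. So all the integrals converge.

Let $h(u)$ be a continuous function of at most linear growth. We claim that
\begin{align}
\int h\,e^{-|W_k|^2}\,du\,d\varphi &\to \int_B h\,du,\label{BulkLimit}\\
\tau\int h\,|W_k|^2e^{-|W_k|^2}\,du\,d\varphi &\to \frac12\int_{\partial B}h\,d\sigma.\label{BoundaryLimit}
\end{align}
The first limit follows from \eqref{Domination} by dominated convergence, since $W_k \to 0$ over the interior of $B$.

For the second, the region $|w| \geq \epsilon$ contributes an exponentially small amount, for any fixed small $\epsilon > 0$. On the rest we use the coarea formula, with the variable $s = \tau w$. Fix $s$ and approach a point in the relative interior of a facet. By the claim above a single monomial of $W$ survives, so $|W_k| \to a e^{-s}$ uniformly in $\varphi$, for some $a > 0$. Now
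\begin{equation*}
\int_{\R}a^2e^{-2s}\exp(-a^2e^{-2s})\,ds = \frac12,
\end{equation*}
and \eqref{Domination} provides the dominating function $Ke^{-\kappa|s|}$. This proves \eqref{BoundaryLimit}.

We have $\log|g_k|^2 = 2\tau f + \log|\tilde g|^2$. By the Cauchy-Schwarz inequality in $\varphi$ and \eqref{Domination}, the absolute value of the last term has integral $O(1)$ against $e^{-|W_k|^2}$, and $O(\tau^{-1})$ against $|W_k|^2e^{-|W_k|^2}$. Therefore
\begin{align*}
&\big\langle|W_k|^2\big\rangle_k = \frac{\sigma(\partial B) + o(1)}{2\tau|B|},\qquad \big\langle\log|g_k|^2\big\rangle_k = 2\tau(\bar f + o(1)),\\
&\big\langle|W_k|^2\log|g_k|^2\big\rangle_k = \frac{1}{|B|}\int_{\partial B}f\,d\sigma + o(1).
\end{align*}
This gives the formula for $\Fut(g)$. The formula for $\|g\|$ follows from the same error bound and \eqref{BulkLimit}, with $h = |f - \bar f|$.
\end{proof}

\subsection{Proof of Theorem \ref{MainThm}}
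Write $g = \sum_{p \in \Sigma}\gamma_p\vartheta_{p,\omega}$ with all $\gamma_p \neq 0$, and regard $\Sigma \subset N$ as a subset of $\Sk$. Define
\begin{equation*}
\phi_g = \phi_c,\qquad c_p = \ord\gamma_p.
\end{equation*}
After base change, any Calabi-Yau test configuration $\phi$ has $\Rees(\phi) \subset N$. By Proposition \ref{EnvelopeProp} it then equals $\phi_g$, for $g = \sum_{p \in \Rees(\phi)}t^{\phi(p)}\vartheta_{p,\omega}$.

By Lemma \ref{IndependenceLem} we have $g^{\trop} = \min_p(\vartheta^{\trop}_{p,\omega} + c_p)$. So Proposition \ref{DualityProp}, applied to $L - sD$, gives
\begin{equation*}
\vol\big(L - sD,\ (y - c_p - s\,v_p(D))_p\big) = n!\,\big|B_s \cap \{g^{\trop} \geq y\}\big|.
\end{equation*}
Proposition \ref{VolumeFormulaProp} now shows that $\cE(\phi_g)$ and $\phi_g(0)$ are the mean and the maximum of $g^{\trop}$ over $B$, and that
\begin{equation*}
\cF(\phi_g) = \frac{d}{ds}\Big|_{s=0}\frac{1}{|B_s|}\int_{B_s}g^{\trop}\,du = \frac{1}{|B|}\int_{\partial B}(f - \bar f)\,d\sigma.
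\end{equation*}
Together with Proposition \ref{AsymptoticsProp} and \eqref{BoundaryMass}, this proves \eqref{MainFormula}. For a concave function on a convex body, the mean absolute deviation lies between $c_n$ and $2$ times the difference of maximum and mean (\cite{BHJ}, Theorem 7.9 and its proof). This completes (1), and (3) follows.

The semistable and uniformly stable cases of (2) follow from (1) and Theorem \ref{SmallAngleThm}, since $\cF$ and $\cJ$ are homogeneous under base change.

For polystability we claim that $\phi_g = \phi_{g'}$ if and only if $g^{\trop} = (g')^{\trop}$ on $B$. Let $\psi$ be the envelope defined by both sets of constraints. Then $\psi \leq \phi_g, \phi_{g'}$, and $\cE(\psi)$ is the mean of $\min\{g^{\trop}, (g')^{\trop}\}$. Now $\phi_g = \phi_{g'}$ if and only if both equal $\psi$. By Lemma \ref{ComparisonLem} (ii) this means that the three means agree, which proves the claim.

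By Lemma \ref{UnitsLem}, and since $N_0$ is saturated in $N$, the configuration $\phi_g$ is a product after base change precisely when $\phi_g = \phi_{g_0}$ for a unit $g_0$. By the claim and Proposition \ref{AsymptoticsProp}, this happens precisely when $\|g/g_0\| = 0$ for some unit $g_0$. So the polystable case also follows from Theorem \ref{SmallAngleThm}. \qed

\section{Slope stability}
Let $D_i$ be a smooth component of $D$, and consider
\begin{equation*}
g = \vartheta_{p_i,\omega} + t^{c},\qquad c > 0.
\end{equation*}
For $c$ below the Seshadri constant of $D_i$, the configuration $\phi_g$ is degeneration to the normal cone of $D_i$. So $\Fut(g) \geq 0$ is the slope inequality of Ross and Thomas \cite{RossThomas}. In contrast with \cite{Stoppa}, no assumption on the critical points of $W$ is needed.

For larger $c$ the same function gives the birational modifications of this degeneration, such as the flops used by Cheltsov and Rubinstein \cite{CheltsovRubinstein}. For $c \gg 0$ it gives the configuration of $\vartheta_{p_i,\omega}$ alone, whose central fibre is irreducible.

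\begin{exm}[Degree $5$ del Pezzo] Take $n_1 = (1,0)$ and $n_2 = (0,1)$, and let the $p_i$ be $(1,0)$, $(0,1)$, $(-1,0)$, $(-1,-1)$, $(0,-1)$. Then $X$ is the del Pezzo surface of degree $5$, and $D$ is a cycle of five lines. For $L = D$ the corresponding theta functions are
\begin{equation*}
t\,x_1(1 + x_2),\quad t\,x_2,\quad \frac{t}{x_1},\quad t\,\frac{1 + x_1}{x_1x_2},\quad t\,\frac{1 + x_1 + x_1x_2}{x_2}.
\end{equation*}
The polygon $B$ has vertices $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, $(1,-1)$. Thus $|B| = \frac52$ and $\sigma(\partial B) = 5$, in agreement with \eqref{VolumeBs} and \eqref{BoundaryMass}.

For $g = t\,x_2$ we have $g^{\trop} = 1 + u_2$. Its mean is $\frac{13}{15}$ over $B$ and $\frac45$ over $\partial B$, so
\begin{equation*}
\Fut(g) = 2\left(\frac{13}{15} - \frac45\right) = \frac{2}{15}.
\end{equation*}
This agrees with the valuative formula for the Donaldson-Futaki invariant of the line $D_2$,
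\begin{equation*}
1 - \frac15\int_0^2\vol(-K_X - yD_2)\,dy = 1 - \frac15\left(\int_0^1(5 - 2y - y^2)\,dy + \int_1^2 2(2-y)^2\,dy\right) = \frac{2}{15}.
\end{equation*}
\end{exm}

\end{document}
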